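\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\se}{\sqrt{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Lengths and $DT_4$ invariants of fat points}
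\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an isolated zero of an isotropic section, which is the local model for a finite moduli space of sheaves on a Calabi-Yau 4-fold, we compare its virtual multiplicity with its length $\ell$. We construct a fat point of length $155$ and virtual multiplicity $160$, and deduce that no constant multiple of $\ell$ bounds the multiplicity. We also prove that $\ell^{10}$ is a bound in every dimension.
\end{abstract}
\maketitle

\section{Introduction}
Thomas \cite{th} defined invariants which count stable sheaves on Calabi-Yau 3-folds. When the moduli space is finite, it is locally cut out by $n$ equations in $n$ variables, and the invariant is its length.

On Calabi-Yau 4-folds, the corresponding $DT_4$ invariants were introduced by Cao and Leung \cite{cl} in special cases and by Borisov and Joyce \cite{bj} in general. Here the obstruction space carries a quadratic form, the Kuranishi map can be chosen isotropic \cite{bbj}, and one counts zeros of its self-dual half. Oh and Thomas \cite{ot1}, \cite{ot2} made this count algebraic by localizing the square root Euler class of Edidin and Graham \cite{eg}.

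The contribution of a single fat point was studied by Kool, Oh, Rennemo and Thomas \cite{kort}. It need not equal the length. They bound its absolute value by the Segre class of the point, and observe that this bound is the length when the point is a complete intersection. For other fat points the Segre class is larger than the length. In this paper we decide whether the length is still a bound.

\medskip
We work with the following local model. An \emph{isotropic germ} on $\C^n$ is a holomorphic map germ
\[
s=(f,g):(\C^n,0)\to\C^n\oplus\C^n,\qquad f\cdot g=\sum_{i=1}^nf_ig_i=0,
\]
with no zero away from the origin. We denote by $\ell(s)$ the length of its zero scheme $Z(s)$, and by $\se(s)\in\mathbb{Z}$ its localized square root Euler class, which is the virtual multiplicity of $Z(s)$.

\begin{question}\label{question}
Does $|\se(s)|\le\ell(s)$ hold for every isotropic germ? If not, how large can $|\se(s)|$ be in terms of $\ell(s)$?
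\end{question}

Besides the complete intersection case of \cite{kort}, the inequality holds whenever $s$ deforms through isotropic maps to one with reduced zeros. Indeed, there are then at most $\ell(s)$ zeros, each counted with a sign. We know of no earlier answer in general. Our first result is that the inequality fails.

\begin{theorem}[Theorem \ref{example thm}, Corollary \ref{products}]\label{thm 1}
There are eight quadrics $f_i$ and eight quartics $g_i$ on $\C^8$ which form an isotropic germ $s$ with
\[
\ell(s)=155,\qquad \se(s)=160.
\]
For every $n\ge8$ there is an isotropic germ on $\C^n$ with $\se/\ell=(32/31)^{\lfloor n/8\rfloor}$.
\end{theorem}

In the other direction, the bound of \cite{kort} and Lech's inequality \cite{lech} give $|\se(s)|\le n!\,\ell(s)$. We replace the factorial by an exponential, and then remove the dependence on $n$.

\begin{theorem}[Theorem \ref{upper thm}]\label{thm 2}
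Every isotropic germ on $\C^n$ satisfies
\[
|\se(s)|\le\binom{2n-1}{n}\,\ell(s)\qquad\text{and}\qquad|\se(s)|\le\ell(s)^{10}.
\]
\end{theorem}

Thus the best constant in a linear bound on $\C^n$ grows exponentially with $n$. The least exponent $\kappa$ such that $|\se|\le\ell^{\kappa}$ always holds is finite, and it is at least $\log160/\log155>1.006$. For sheaf counting we obtain

\begin{corollary}[Corollary \ref{moduli}]
Let $\mathcal{M}$ be a finite oriented moduli scheme of stable sheaves on a projective Calabi-Yau 4-fold, of virtual dimension zero. Then
$|\deg[\mathcal{M}]^{vir}|\le(\mathrm{length}\,\mathcal{M})^{10}$.
\end{corollary}

The germ in Theorem \ref{thm 1} comes from a construction which attaches isotropic germs to any reduced Gorenstein curve singularity $C$. The difference between their length and their virtual multiplicity depends only on $C$.

\begin{theorem}[Theorem \ref{defect thm}]\label{thm 3}
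For any isotropic germ $s$ associated with $C$,
\[
\ell(s)-\se(s)=\dim T^1_C-\dim\coker(\Omega^1_C\to\omega_C).
\]
\end{theorem}

For Theorem \ref{thm 1} we take the cone over sixteen points of $\mathbb{P}^7$, namely the coordinate points and the rows of an $8\times8$ Hadamard matrix. All computations are done by hand.

\medskip
The construction uses linkage in the sense of Peskine and Szpiro \cite{ps}. The ideals it produces are closely related to residual intersections, for which see van Straten-Warmt \cite{vsw}, Eisenbud-Ulrich \cite{eu} and, for the role of conormal modules in their Hilbert series, Chardin-Eisenbud-Ulrich \cite{ceu}. Cones over self-associated sets of points, of which our curve is an instance, were studied by Stevens \cite{stevens}. He proved that the general such cone in $\C^8$ is not smoothable.

We do not know whether the germ of Theorem \ref{thm 1} occurs in a moduli space of sheaves on a Calabi-Yau 4-fold. We also do not determine $\kappa$, or the least $n$ for which the inequality fails.

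\section{Review of basic facts}

\subsection{Some basic facts on isotropic germs}
Let $R=\C\{x_1,\dots,x_n\}$, with maximal ideal $\fm$. We write $\ell(M)$ for the length of a module, so that $\ell(s)=\ell(R/J)$ for the ideal $J=(f,g)$.

The quadratic form $f\cdot g$ is positive definite on the real subspace $\{(w,\bar w)\}\subseteq\C^n\oplus\C^n$. Up to a factor $2$, the self-dual part of $s$ is
\[
s_+=f+\bar g:(\C^n,0)\to\C^n .
\]
Isotropy gives $|s_+|^2=|f|^2+|g|^2$. So $s_+$ has a local degree at the origin, the degree of $s_+/|s_+|$ on a small sphere. We use the following two results.

\begin{theorem}[Oh-Thomas \cite{ot2}, Kool-Oh-Rennemo-Thomas \cite{kort}]\label{known}
Let $s$ be an isotropic germ.

(1) For one of the two orientations of $\C^n\oplus\C^n$, we have $\se(s)=\deg(s_+)$.

(2) \cite[(4.8)]{kort} We have $|\se(s)|\le\mult(J)$, where $\mult(J)$ is the Hilbert-Samuel multiplicity of $J$, equivalently the Segre class of $Z(s)$ in $\C^n$.
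\end{theorem}

We always use the orientation in (1). The other one changes the sign of $\se(s)$. Isotropy lets us drop some of the $g_i$ when computing the degree.

\begin{lemma}\label{drop}
Let $0\le k\le n$, and suppose that $f_1,\dots,f_n,g_{k+1},\dots,g_n$ have no common zero away from the origin. Then
\[
\se(s)=\deg\,(f_1,\dots,f_k,\ f_{k+1}+\bar g_{k+1},\dots,f_n+\bar g_n).
\]
\end{lemma}
\begin{proof}
For $t\in[0,1]$, put $F_i=f_i+t\bar g_i$ for $i\le k$ and $F_i=f_i+\bar g_i$ for $i>k$. Then
\[
\sum_i g_iF_i=t\sum_{i\le k}|g_i|^2+\sum_{i>k}|g_i|^2 .
\]
At a zero of $F$ every term on the right vanishes, and hence $f=0$. So this homotopy has no zero on a small sphere.
\end{proof}

\subsection{Some basic facts on curves}
We recall the standard facts which we need.

\textbf{(C1)} \cite[Appendix A]{fulton} Let $A$ be the local ring of a reduced curve germ. For a nonzerodivisor $u$, the length $\ell(A/uA)$ is the sum of the vanishing orders of $u$ on the normalized branches. If $D$ is a square matrix over $A$ whose determinant is a nonzerodivisor, then $\ell(\coker D)=\ell(A/(\det D))$.

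\textbf{(C2)} \cite[Chapter 3]{bh} Let $P$ be a one-dimensional Gorenstein ring, local or graded, and $M$ a finite $P$-module. If $M$ has depth one, then $\Ext^1_P(M,P)=0$. If $M$ has finite length, then $\Ext^1_P(M,P)$ has the same length. If $S$ is a quotient ring of $P$ of depth one, then $\omega_S=\Hom_P(S,\omega_P)$.

\textbf{(C3)} (Davis-Geramita-Orecchia \cite{dgo}) Let $S$ be the homogeneous coordinate ring of a finite reduced set of points, with Hilbert series $(h_0+\dots+h_rt^r)/(1-t)$ and $h_r\neq0$. Suppose that $h_i=h_{r-i}$ for all $i$, and that a form of degree $r-1$ vanishing at all but one of the points vanishes at all of them. Then $S$ is Gorenstein, with $\omega_S\cong S(r-1)$.

\section{Isotropic germs for Gorenstein curves}

\subsection{Definition of the germs}
Let $(C,0)\subseteq(\C^n,0)$, $n\ge2$, be a reduced curve with ideal $I$, and assume that $S=R/I$ is Gorenstein. We choose $f_1,\dots,f_n\in I$ such that

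(i) $\fc=(f_1,\dots,f_{n-1})$ is the ideal of a reduced curve $C\cup C'$, where $C'$ is the (possibly empty) union of the branches not in $C$;

(ii) $f_n$ does not vanish identically on any branch of $C'$.

\noindent General linear combinations of generators of $I$ have these properties, by Bertini's theorem and because a generically reduced complete intersection is reduced.

Let $K$ be the ideal of $C'$, and write
\[
T=R/K,\qquad P=R/\fc,\qquad \fa=(f_1,\dots,f_n).
\]
Then $\fc=I\cap K$, and $K/\fc=\Hom_P(S,P)\cong\omega_S\cong S$ by (C2). So
\[
K=\fc+(\Delta)
\]
for some $\Delta\in R$. As $C$ and $C'$ have no common branch, $\Delta$ is a nonzerodivisor on $S$. Since $f_n\Delta\in I\cap K=\fc$, there are $g_1,\dots,g_n\in R$ with
\begin{equation}\label{relation}
f_1g_1+\dots+f_ng_n=0,\qquad g_n=\Delta .
\end{equation}
The common zeros of the $f_i$ form $C$, on which $\Delta$ can vanish only at the origin.

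\begin{definition}
We call $s=(f,g)$ an isotropic germ \emph{associated with} $C$.
\end{definition}

\subsection{The virtual multiplicity}
\begin{proposition}\label{index}
We have $\se(s)=\ell(T/f_nT)-\ell(S/\Delta S)$.
\end{proposition}
\begin{proof}
By Lemma \ref{drop} with $k=n-1$, the number $\se(s)$ is the degree of $F=(f_1,\dots,f_{n-1},u)$, where $u=f_n+\bar\Delta$. Let $L$ be the intersection of $C\cup C'$ with a small sphere, oriented as the boundary of the curve.

The preimage of $(0,\dots,0,e^{i\theta})$ under $F/|F|$ consists of the points of $L$ where $\arg u=\theta$. The holomorphic map $(f_1,\dots,f_{n-1})$ is a submersion along $L$, by (i). So for general $\theta$ these points are regular, and each has the sign of $d\arg u$ on $L$. Hence $\deg F$ is the winding number of $u$ along $L$.

On $C'$ we have $u=f_n$, and on $C$ we have $u=\bar\Delta$. The formula now follows from (C1).
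\end{proof}

\subsection{The length}
We first describe the relations among the $f_i$. A relation is a vector $r\in R^n$ with $r\cdot f=0$. We call it \emph{trivial} if $r=Bf$ for a skew-symmetric matrix $B$ over $R$.

\begin{lemma}\label{syzygy}
Every relation $r$ has $r_n\in\fc+(\Delta)$, and it is trivial if $r_n\in\fc$. In particular, $hg$ is trivial for every $h\in I$.
\end{lemma}
\begin{proof}
We have $r_nf_n\in\fc\subseteq K$, and $f_n$ is a nonzerodivisor on $T$. So $r_n\in K=\fc+(\Delta)$. If $r_n\in\fc$, we subtract a trivial relation to make $r_n=0$. What remains is a relation on the regular sequence $f_1,\dots,f_{n-1}$, and is therefore trivial. Finally, $hg_n=h\Delta\in\fc$ for $h\in I$.
\end{proof}

The next result expresses $\ell(s)$ through the normal module of $C$.

\begin{proposition}\label{length}
There is an exact sequence
\[
0\to\Hom_R(I,S)\xrightarrow{\ \rho\ }S^{n-1}\xrightarrow{\ \gamma\ }T/f_nT\to\mathcal{O}_{Z(s)}\to0,
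\]
where $\rho(\phi)=(\phi(f_1),\dots,\phi(f_{n-1}))$ and $\gamma(u)=\sum_{j<n}u_jg_j$. In particular,
\[
\ell(s)=\ell(T/f_nT)-\ell(\coker\rho).
\]
\end{proposition}
\begin{proof}
We have $T/f_nT=R/(\fa+(\Delta))$. Lemma \ref{syzygy} gives $Ig_j\subseteq\fa$, so $\gamma$ is well defined, and its cokernel is $R/(f,g)$. If $\rho(\phi)=0$, then $\Delta\phi(h)=\phi(\Delta h)=0$ for all $h\in I$, so $\phi=0$. It remains to check exactness at $S^{n-1}$.

\smallskip
\textbf{Step 1: $\ker\gamma\subseteq\im\rho$.} Let $u_1,\dots,u_{n-1}\in R$ represent an element of $\ker\gamma$. Then there are $u_n\in R$ and $w\in R^n$ with
\[
u\cdot g=w\cdot f .
\]
As $\fc/\fc^2$ is free over $P$, there is an $R$-linear map $\psi:\fc\to S$ with $\psi(f_j)=u_j$ for $j<n$.

Take $h\in I$, and write $hg=Bf$ with $B$ skew-symmetric. The vector $r=Bu+hw$ is a relation, because
\[
r\cdot f=-u\cdot Bf+h\,w\cdot f=h\,(w\cdot f-u\cdot g)=0.
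\]
The last entry of $hg=Bf$ reads $h\Delta=\sum_{j<n}B_{nj}f_j$. So in $S$ we have
\[
\psi(h\Delta)=\sum_{j<n}B_{nj}u_j=r_n ,
\]
and this lies in $\Delta S$ by Lemma \ref{syzygy}. Therefore $\phi(h)=\psi(h\Delta)/\Delta$ defines an $R$-linear map $I\to S$, and $\phi(f_j)=u_j$ for $j<n$.

\smallskip
\textbf{Step 2: $\im\rho\subseteq\ker\gamma$.} Take $\phi\in\Hom_R(I,S)$, and lift $\phi(f_j)$ to $u_j\in R$ for $1\le j\le n$. For $h\in I$, write $h\Delta=\sum_{j<n}b_jf_j$ and put
\[
\theta(h)=\sum_{j<n}b_ju_j-\phi(h)\Delta\ \in P .
\]
This is well defined and $R$-linear, since the $b_j$ are unique modulo $\fc$ and $I\Delta\subseteq\fc$. It vanishes on $f_1,\dots,f_{n-1}$, so it is a map $I/\fc\to P$.

By (C2) we have $\Ext^1_P(S,P)=0$. Hence $\theta$ extends to $P$, that is, it is multiplication by some $y\in P$. For $h=f_n$ we may take $b_j=-g_j$, by (\ref{relation}). This gives
\[
-\sum_{j<n}u_jg_j-u_n\Delta\equiv yf_n\pmod{\fc}.
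\]
Thus $\sum_{j<n}u_jg_j\in\fa+(\Delta)$, as required.
\end{proof}

\section{A computational example}
In this section $n=8$ and all rings are graded. Passing to analytic local rings at the origin does not change any of the lengths below.

Let $V=\mathbb{F}_2^3$, and index the coordinates $x_a$ of $\C^8$ by $a\in V$. Let $\Gamma\subseteq\mathbb{P}^7$ consist of the eight coordinate points $p_a$ and the eight points
\[
q_\chi=(\chi(a))_{a\in V},\qquad \chi\in\Hom(V,\{\pm1\}).
\]
Let $C$ be the cone over $\Gamma$, with ideal $I$ and coordinate ring $S$. Let $I^{(2)}$ be the ideal of forms which are singular at every point of $\Gamma$.

The \emph{weight} of a monomial $x^\alpha$ is $w(\alpha)=\sum_a\alpha_a\,a\in V$, so that $x^\alpha(q_\chi)=\chi(w(\alpha))$. We apply Fourier inversion to a form $F=\sum c_\alpha x^\alpha$ of degree $k\ge1$ and to the forms $x_a\partial_aF$. This gives the first two of the following criteria, and the last two are immediate.

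(a) $F$ vanishes at all $q_\chi$ if and only if $\sum_{w(\alpha)=d}c_\alpha=0$ for every $d\in V$.

(b) $F$ is singular at all $q_\chi$ if and only if $\sum_{w(\alpha)=d}c_\alpha\,\alpha=0$ in $\C^8$ for every $d\in V$.

(c) $F$ vanishes at all $p_a$ if and only if it contains no monomial $x_a^k$.

(d) $F$ is singular at all $p_a$ if and only if it contains no monomial $x_a^k$ or $x_a^{k-1}x_b$.

\begin{lemma}\label{gorenstein}
The ring $S$ has Hilbert function $1,8,15,16,16,\dots$ and is Gorenstein, with $\omega_S\cong S(2)$. The quadrics in $I$ cut out $\Gamma$ as a scheme.
\end{lemma}
\begin{proof}
By (a) and (c), for $k\ge1$ the dimension of $S_k$ is $8$ plus the number of weights taken by monomials of degree $k$ other than pure powers. The monomials $x_ax_b$ with $a\ne b$ take the seven nonzero weights, and the monomials $x_a^2x_b$ take all eight. The Hilbert function of a set of points is nondecreasing, so the Hilbert series is
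\[
(1+7t+7t^2+t^3)/(1-t).
\]
Every quadric satisfies $\sum_\chi F(q_\chi)=8\sum_aF(p_a)$, and this relation involves all sixteen points. So (C3) applies.

The quadrics in $I$ are spanned by the binomials $x_ax_b-x_cx_d$ with $a+b=c+d\neq0$. A common zero with two nonzero coordinates $x_a,x_b$ has all coordinates nonzero, since $x_cx_{c+a+b}=x_ax_b$ for every $c$.

On the chart where all coordinates are invertible, put $x_0=1$. For distinct nonzero $a,b$ the equations give $x_{a+b}=x_ax_b$ and $x_b=x_ax_{a+b}$, hence $x_a^2=1$. So on this chart they define the eight reduced points $q_\chi$.

Near $p_a$ put $x_a=1$. For each $b\neq a$ there is an equation $x_b=x_cx_d$ with $c,d\ne a$. So the scheme is also reduced at $p_a$.
\end{proof}

\begin{lemma}\label{double}
The ring $\C[x]/I^{(2)}$ has Hilbert function $1,8,36,120,128,128,\dots$
\end{lemma}
\begin{proof}
By (d), the ideal $I^{(2)}$ is zero in degrees at most $2$, and a cubic in it is a combination of squarefree monomials $x_ax_bx_c$.

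Such a monomial has weight $d$ exactly when $\{a+d,b+d,c+d\}$ is a line of the Fano plane $V\setminus\{0\}$. So the seven exponent vectors of weight $d$ are the rows of the incidence matrix $A$ of the Fano plane, extended by a zero in position $d$. The matrix $AA^{t}$ has $3$ on the diagonal and $1$ elsewhere, so $A$ is invertible. By (b), $I^{(2)}$ contains no nonzero cubic. This gives the value $120$.

In degree $4$, condition (d) excludes $64$ monomials. We claim that in each weight the exponent vectors of the remaining monomials span $\C^8$. Write $\epsilon_a$ for the standard basis. In weight $0$, the vectors $2\epsilon_a+2\epsilon_b$ with $a\ne b$ already span. In weight $d\ne0$, we have the vectors
\[
2\epsilon_a+\epsilon_b+\epsilon_{b+d},\qquad a\notin\{b,b+d\}.
\]
Given $a\ne a'$, one of the four cosets $\{b,b+d\}$ avoids both. So the span contains every $\epsilon_a-\epsilon_{a'}$, as well as a vector with nonzero coordinate sum. This proves the claim.

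Thus (b) imposes $64$ further independent conditions, and the value in degree $4$ is $128$. This is the length of sixteen double points in $\mathbb{P}^7$, so the Hilbert function is constant from then on.
\end{proof}

\begin{lemma}\label{normal}
The module $N=\Hom(I,S)$ has Hilbert series $(8t^{-1}+83+21t)/(1-t)$.
\end{lemma}
\begin{proof}
The module $I^{(2)}/I^2$ has finite length and $S$ has depth one. So $N=\Hom_S(M,S)$ for $M=I/I^{(2)}$. By Lemmas \ref{gorenstein} and \ref{double}, $M$ has dimensions $21,104,112,112,\dots$ in degrees $2,3,4,5,\dots$, and is zero in lower degrees.

Let $z$ be a linear form vanishing at no point of $\Gamma$. It is a nonzerodivisor on $S$, $M$ and $N$. So $M/zM$ has dimensions $21,83,8$ in degrees $2,3,4$.

By (C2) we have $\Ext^1_S(M,S)=0$, and therefore
\[
N/zN=\Hom_{S/zS}(M/zM,\,S/zS).
\]
The ring $S/zS$ is Artinian Gorenstein with socle in degree $3$. So $(N/zN)_k$ is dual to $(M/zM)_{3-k}$, which gives the stated series.
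\end{proof}

\begin{theorem}\label{example thm}
Let $f_1,\dots,f_8$ be general quadrics containing $\Gamma$. There are quartics $g_1,\dots,g_8$ such that $s=(f,g)$ is an isotropic germ with
\[
\se(s)=160,\qquad\ell(s)=155 .
\]
\end{theorem}
\begin{proof}
By Lemma \ref{gorenstein} and Bertini's theorem, $f_1,\dots,f_7$ meet transversally in $128$ points of $\mathbb{P}^7$, and $f_8$ vanishes at none of the $112$ points outside $\Gamma$. So conditions (i) and (ii) of Section 3 hold, and $C'$ consists of $112$ lines.

We have $\omega_P\cong P(6)$ and $\omega_S\cong S(2)$, so $K/\fc\cong S(-4)$ by (C2). Hence we may take $\Delta$, and then all the $g_i$ in (\ref{relation}), to be quartics. By (C1),
\[
\ell(T/f_8T)=2\cdot112=224,\qquad\ell(S/\Delta S)=4\cdot16=64 .
\]
Proposition \ref{index} gives $\se(s)=224-64=160$.

The injection $\rho:N\to S(2)^{7}$ preserves degrees. By Lemmas \ref{gorenstein} and \ref{normal}, the dimensions are as follows, and all three modules vanish below degree $-2$.
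\[
\begin{array}{c|cccc}
\text{degree}&-2&-1&0&\ge1\\ \hline
S(2)^7&7&56&105&112\\
N&0&8&91&112\\
\coker\rho&7&48&14&0
\end{array}
\]
So $\ell(\coker\rho)=69$, and Proposition \ref{length} gives $\ell(s)=224-69=155$.
\end{proof}

\begin{remark}
1. The ring $T/f_8T$ has Hilbert function $(1,8,28,56,69,48,14)$, and the image of $\gamma$ has dimensions $7,48,14$ in degrees $4,5,6$. So $Z(s)$ has Hilbert function $(1,8,28,56,62)$.

2. The algebra $S/zS$ has Hilbert function $(1,7,7,1)$. The number $8+83+21=112$ is the tangent space dimension which Bertone, Cioffi and Roggero \cite{bcr} found for algebras of this type in the Hilbert scheme of $16$ points in $\C^7$.
\end{remark}

\begin{corollary}\label{products}
For $n\ge8$ and $k=\lfloor n/8\rfloor$, there is an isotropic germ on $\C^n$ with $\se=160^k$ and $\ell=155^k$. In particular, no constant $c$ satisfies $|\se(s)|\le c\,\ell(s)$ for all isotropic germs.
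\end{corollary}
\begin{proof}
The direct sum of isotropic germs in separate sets of variables is an isotropic germ. Both the length and the degree of $s_+$ are multiplicative under this operation. Take $k$ copies of the germ in Theorem \ref{example thm} and $n-8k$ copies of the germ $(x,0)$ on $\C$.
\end{proof}

\section{Upper bounds in terms of the length}
We return to an arbitrary isotropic germ $s=(f,g)$ on $\C^n$, with ideal $J$. If $s(0)\ne0$, then $\se(s)=\ell(s)=0$. So we assume $s(0)=0$.

\begin{proposition}\label{linear bound}
We have $|\se(s)|\le\binom{2n-1}{n}\ell(s)$.
\end{proposition}
\begin{proof}
Let $\fq$ be generated by $n$ general linear combinations of the $2n$ components of $s$. Then $\fq$ is a reduction of $J$, and $\mult(J)=\ell(R/\fq)$ (see \cite[Chapters 8 and 11]{hs}). The Brian\c{c}on-Skoda theorem \cite{bs} says that the integral closure of $\fq^n$ lies in $\fq$. Hence $J^n\subseteq\fq$.

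The ideal $J/\fq$ has $n$ generators. So $(J^k+\fq)/(J^{k+1}+\fq)$ is an $R/J$-module with at most $\binom{n+k-1}{k}$ generators. Summing over $0\le k<n$, we get
\[
\mult(J)\le\ell(s)\sum_{k=0}^{n-1}\binom{n+k-1}{k}=\binom{2n-1}{n}\ell(s).
\]
Now apply Theorem \ref{known}(2).
\end{proof}

To remove $n$ from this bound, we first pass to a minimal embedding.

\begin{lemma}\label{minimal}
Suppose that $n\ge2$ and $J\not\subseteq\fm^2$. Then there is an isotropic germ $s'$ on $\C^{n-1}$ with $\ell(s')=\ell(s)$ and $|\se(s')|=|\se(s)|$.
\end{lemma}
\begin{proof}
Permuting indices, or exchanging $f_1$ with $g_1$, changes $\deg(s_+)$ at most by a sign. So we may assume that $f_1=x_1$ is a coordinate. Put $f'=(f_2,\dots,f_n)$ and $g'=(g_2,\dots,g_n)$, and let $s'$ be the restriction of $(f',g')$ to $x_1=0$. Since
\[
x_1g_1+f'\cdot g'=0,
\]
the map $s'$ is isotropic. Differentiating this equation in $x_1$ shows that $g_1\in(x_1,f',g')$. Hence $Z(s')=Z(s)$. Lemma \ref{drop} with $k=1$ then gives
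\[
\se(s)=\deg\,(x_1,\ f'+\overline{g'})=\deg(s'_+)=\se(s').\qedhere
\]
\end{proof}

In a minimal embedding, a count of Golod-Shafarevich type shows that the length is exponentially large.

\begin{lemma}\label{big length}
If $J\subseteq\fm^2$, then $\ell(s)\ge(32/27)^n$.
\end{lemma}
\begin{proof}
For $j\geq 0$ and $k=\lfloor j/2\rfloor$, we have $J^{k+1}\subseteq\fm^{j+1}$. As $J$ has $2n$ generators,
\[
\binom{n+j}{n}=\ell(R/\fm^{j+1})\le\ell(R/J^{k+1})\le\binom{2n+k}{2n}\ell(s).
\]
Multiply by $t^j$, where $0<t<1$, and sum over $j$. This gives
\[
(1-t)^{-n-1}\le(1-t)^{-1}(1-t^2)^{-2n}\,\ell(s).
\]
So $\ell(s)\ge\big((1-t)(1+t)^2\big)^n$, and we take $t=1/3$.
\end{proof}

\begin{theorem}\label{upper thm}
Every isotropic germ on $\C^n$ satisfies $|\se(s)|\le\binom{2n-1}{n}\ell(s)$ and $|\se(s)|\le\ell(s)^{10}$.
\end{theorem}
\begin{proof}
The first bound is Proposition \ref{linear bound}, and it implies the second when $n=1$. By Lemma \ref{minimal} and induction on $n$, we may assume that $J\subseteq\fm^2$. Since $(32/27)^9>4$, Lemma \ref{big length} gives
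\[
\binom{2n-1}{n}\le4^n\le\ell(s)^9.
\]
So the second bound follows from the first.
\end{proof}

\begin{corollary}\label{moduli}
Let $\mathcal{M}$ be a finite oriented moduli scheme of stable sheaves on a projective Calabi-Yau 4-fold, of virtual dimension zero. Then
$|\deg[\mathcal{M}]^{vir}|\le(\mathrm{length}\,\mathcal{M})^{10}$.
\end{corollary}
\begin{proof}
By the Darboux theorem of \cite{bbj}, each connected component of $\mathcal{M}$ is the zero scheme of an isotropic section of an orthogonal bundle on a smooth germ. As the virtual dimension is zero, the rank of the bundle is twice the dimension of the germ. After trivializing the bundle we obtain an isotropic germ $s_i$, whose contribution to the virtual class is $\pm\se(s_i)$ \cite{ot1}, \cite{kort}. Therefore
\[
|\deg[\mathcal{M}]^{vir}|\le\sum_i\ell(s_i)^{10}\le\Big(\sum_i\ell(s_i)\Big)^{10}.\qedhere
\]
\end{proof}

\section{Appendix on the relation with Tjurina numbers}
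We use the notation of Section 3, and put
\[
\tau=\dim T^1_C=\ell\big(\coker(\Der(R,S)\to\Hom_R(I,S))\big),\qquad
\lambda=\ell\big(\coker(\Omega^1_S\to\omega_S)\big).
\]

\begin{theorem}\label{defect thm}
Every isotropic germ $s$ associated with a reduced Gorenstein curve singularity $C$ satisfies $\ell(s)-\se(s)=\tau-\lambda$.
\end{theorem}
\begin{proof}
By Propositions \ref{index} and \ref{length},
\begin{equation}\label{eq a}
\ell(s)-\se(s)=\ell(S/\Delta S)-\ell(\coker\rho).
\end{equation}
The composite of $S^n=\Der(R,S)\to\Hom_R(I,S)$ with $\rho$ is the Jacobian matrix $D$ of $f_1,\dots,f_{n-1}$. Since $\rho$ is injective, we have $\ker D=\Der(S)$ and
\begin{equation}\label{eq b}
\ell(\coker D)=\tau+\ell(\coker\rho).
\end{equation}

Choose coordinates so that $x_n$ vanishes identically on no branch of $C$. Let $D'$ consist of the first $n-1$ columns of $D$. Then $M=\det D'$ is a nonzerodivisor on $S$. The map $\delta\mapsto\delta(x_n)$ identifies $\Der(S)$ with an ideal $\Theta\subseteq S$, which contains $M$ by Cramer's rule. The last column of $D$ gives an isomorphism $S/\Theta\cong\im D/\im D'$. So by (C1),
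\begin{equation}\label{eq c}
\ell(\coker D)=\ell(S/MS)-\ell(S/\Theta)=\ell(\Theta/MS).
\end{equation}

The module $\omega_P$ is generated by the Poincar\'e residue, which restricts to $\pm dx_n/M$ on $C$. By (C2), $\omega_S$ is therefore freely generated by $\Delta\,dx_n/M$. Let $\overline\Omega\subseteq\omega_S$ be the image of $\Omega^1_S$, so that $\Hom_S(\overline\Omega,S)=\Der(S)$. Dualizing this inclusion gives an exact sequence
\[
0\to(M/\Delta)S\to\Theta\to\Ext^1_S(\omega_S/\overline\Omega,\,S)\to0 .
\]
The last term has length $\lambda$, by (C2). Hence
\[
\ell(\Theta/MS)=\lambda+\ell(S/\Delta S).
\]
Together with (\ref{eq a}), (\ref{eq b}) and (\ref{eq c}), this proves the theorem.
\end{proof}

\begin{example}
For the cone of Section 4, contraction with the Euler vector field identifies $\overline\Omega$ with the maximal ideal of $S$, while $\omega_S\cong S(2)$. Comparing Hilbert functions gives $\lambda=1+8+15+8+1=33$. So $\tau=28$, by Theorems \ref{example thm} and \ref{defect thm}.
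\end{example}

\begin{remark}
For a Gorenstein curve, $\tau$ is the length of the torsion of $\Omega^1_S$, by local duality. When $C$ is smoothable, this length equals $\lambda$ by results of Pinkham and Bassein (see \cite{bassein} and \cite[Theorem 15]{berger}). So smoothable curves always give $\se(s)=\ell(s)$, and a counterexample of the kind constructed here has to come from a non-smoothable curve.
\end{remark}

\end{document}
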